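# Anomalies for Nonlocal Dirac Operators with General Symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistent chiral anomaly is computed in any dimension for nonlocal fermion operators whose symbols obey only hypoelliptic bounds. No expansion in powers of the momentum is assumed, the nonlocal terms may be as large as the kinetic term, and the kinetic term may itself be nonlocal, anisotropic and position dependent. After subtracting a local counterterm, which is constructed, the anomaly is a sum of Bardeen forms weighted by the Chern character of the kinetic symbol. The remaining divergences are local and chirally invariant. For perturbations of the Dirac operator, the standard anomaly persists whenever the perturbation is asymptotically smaller than $|p|$, and this bound is sharp.

## Introduction

Dressed quarks have a momentum dependent mass and wave function, so their effective Dirac operator is nonlocal. Particular anomalous amplitudes were found to be insensitive to this in [1–3]. A statement covering all amplitudes is due to Ruiz Arriola and Salcedo [4,5]. They considered $\gamma_\mu P_\mu+Y(x)+M$, where $M$ has an expansion in the monomials $P_{\mu_1}\cdots P_{\mu_k}/P^{2k}$, $k\ge1$. They showed that the $\zeta$-function anomaly reduces to Bardeen's form [6], and constructed the counterterms in two and four dimensions. That class keeps the kinetic term fixed and admits only integer powers. It therefore contains neither a running wave function nor the QCD mass function $(\log p^2)^{d-1}/p^2$ [7] for $d\neq1$.

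Later work treats general local couplings [8] and modified kinetic terms. For the latter, the index and the singlet anomaly are known for Lifshitz fermions [9] and for operators $\gamma_\mu\mathcal P_\mu(-i\nabla)$, where they are multiplied by a winding number [10]. The integrated anomaly is also known for inhomogeneous and quasi-elliptic operators in four dimensions [11,12], and non-Abelian anomalies have been obtained for multi-Weyl models [13]. For classical pseudodifferential operators, anomalies can be written as residues [14,15], and index theory determines their topological class [16–19].

Here we determine the full non-Abelian consistent anomaly, as a functional of the fields and together with its counterterm, for arbitrary hypoelliptic symbols near a chirally symmetric one. To our knowledge this has not been done before. Its topological class is the one that index theory leads one to expect.

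Several tools are borrowed. The Wilson-line symbol is that of [20,11]. Integration of a covariant current along a path comes from [21,22,5]. Scaling in $\hbar$ and the use of the Heisenberg relations are familiar from algebraic index theory [17,18,23].

## I. The one loop effective action

Space-time is a flat torus $X$ of dimension $n$, with periodic or antiperiodic conditions in each direction. The fermions take values in a space $V$ on which a compact group $G$ acts unitarily. For $v(x)$ in the Lie algebra of $G$, the fermion operator $D$ and a gauge field $A=A_\mu dx^\mu$ transform as

$$\delta_vD=[v,D],\qquad \delta_vA=-d_Av=-dv-[A,v].\tag{1}$$

This includes the chiral transformations $\mathbf D\to e^{i\beta-i\alpha\gamma_5}\mathbf D\,e^{-i\beta-i\alpha\gamma_5}$, which act on $D=\gamma_1\mathbf D$ as conjugation by $e^{i\beta+i\alpha\gamma_5}$. We treat $D$ and $A$ as independent. In applications $A$ consists of the vector and axial fields contained in $D$.

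### A. The class of operators

An operator is specified by its symbol, or asymmetric Wigner transform: $D(e^{ipx}u)=e^{ipx}\sigma(x,p)u$, with $p\in\mathbb R^n$ and $P=-i\partial$. Write $\langle p\rangle=(1+p^2)^{1/2}$ and fix $0<\rho\le1$. Fix also a weight $w(p)>0$ such that $w^{\pm1}$ grow at most polynomially and $|\partial^\alpha w|\le c_\alpha w\langle p\rangle^{-\rho|\alpha|}$. The class $S(w)$ consists of the smooth matrix symbols with

$$\|\partial_x^\beta\partial_p^\alpha\sigma\|\le c_{\alpha\beta}\,w(p)\langle p\rangle^{-\rho|\alpha|}.\tag{2}$$

We use the following standard facts [24], all uniform on bounded sets of symbols. Operators in $S(1)$ are bounded on $L^2$. The product of $a\in S(w)$ and $b\in S(w')$ lies in $S(ww')$ and has the expansion

$$a\star b=\sum_\alpha\frac{(-i\hbar)^{|\alpha|}}{\alpha!}\,\partial_p^\alpha a\;\partial_x^\alpha b\tag{3}$$

with $\hbar=1$. The error after the terms $|\alpha|\le K$ lies in $S(ww'\langle p\rangle^{-\rho(K+1)})$.

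The *kinetic operator* $D_0$ has a symbol $\sigma_0(x,p)\in S(w)$ that commutes with $G$ and satisfies $\|\sigma_0^{-1}\|\le c/w$ for $|p|\ge R$. We require $D_0w(P)^{-1}$ to be invertible on $L^2$. If $\sigma_0$ does not depend on $x$, this can always be arranged by changing it at low momenta.

An operator $D$ is *admissible* if its symbol $\sigma$ is in $S(w)$ and, for large $|p|$,

$$\big\|\big((1-t)\sigma_0+t\sigma\big)^{-1}\big\|\le c/w,\qquad 0\le t\le1.\tag{4}$$

By (3), this class is gauge invariant. The difference $N=D-D_0$ need not be of lower order.

### B. Regularization and main result

Such operators need not have a $\zeta$ function, so we use a momentum cutoff. Let $\chi=\chi_\Lambda(p)=f(|p|/\Lambda)$, where $0\le f\le1$ is smooth, equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. Define

$$D_\Lambda=D_0+N\chi(P),\qquad \Gamma_\Lambda=\log\det(D_0^{-1}D_\Lambda).\tag{5}$$

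This is the determinant of a finite rank perturbation of the identity, and $-\Gamma_\Lambda$ is the Euclidean effective action.

A *shell functional* is a finite sum of integrals, over $(x,p)$ and possibly over parameters in $[0,1]$, of traces of products of

- $A$, $\chi$, $\sigma$, $\sigma_0$ and their derivatives, and components of $p$;
- inverses of convex combinations of $\sigma$ and $\sigma_0$, as many in each term as there are factors $\sigma$ and $\sigma_0$.

The integrand must vanish wherever $\chi$ is locally equal to 0 or 1. Thus a shell functional is local in $x$, polynomial in $A$, and sees the symbol only for $\Lambda\le|p|\le2\Lambda$. Shell forms on the space of fields are defined in the same way, allowing variations of the fields as factors.

Decompose $V=\bigoplus_rV_r\otimes W_r$, with $V_r$ the inequivalent irreducible representations of $G$. Then $\sigma_0=\bigoplus_r1\otimes\sigma_r$. Put

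$$\nu_r=-(-1)^{n(n-1)/2}\int_{\mathbb R^n}d\chi_R\wedge\sum_{l\ge1}\frac{(l-1)!}{(2\pi i)^l(2l-1)!}\operatorname{tr}(\sigma_r^{-1}d\sigma_r)^{2l-1}.\tag{6}$$

Here $d$ is the differential on phase space and only $p$ is integrated, with $d^np$ moved to the left. So $\nu_r$ is a closed form on $X$: up to orientation, it is the odd Chern character of $\sigma_r$ integrated over a large momentum sphere.

The consistent anomaly densities [6,21] are $\beta_r=\sum_j\beta_r^{(2j)}$, with $\beta_r^{(0)}=\operatorname{tr}_rv$ and

$$\beta_r^{(2j)}=\Big(\frac i{2\pi}\Big)^j\Big[\frac{\operatorname{tr}_r vF^j}{j!}+\frac1{(j-1)!}\int_0^1t\,dt\,\operatorname{str}_r(d_Av,A,F_t^{j-1})\Big].\tag{7}$$

Here $F=dA+A^2$, $F_t=t\,dA+t^2A^2$, and $\operatorname{str}_r$ is the graded symmetrized trace in $V_r$. Up to exact forms,

$$\beta^{(2)}=\frac i{4\pi}\operatorname{tr}v\,dA,\qquad \beta^{(4)}=-\frac1{24\pi^2}\operatorname{tr}v\,d\big(A\,dA+\tfrac12A^3\big).$$

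**Theorem 1.** *For every $\ell>0$ there is a counterterm $C_\Lambda(D,A)$, the sum of a shell functional and a local polynomial in $A$, with the following property. For every admissible $D$ without zero modes and every smooth $A$,*

$$\delta_v(\Gamma_\Lambda-C_\Lambda)=\mathcal B(v,A)+O(\Lambda^{-\ell}),\qquad \mathcal B=\sum_r\int_X\nu_r\wedge\beta_r(v,A).\tag{8}$$

If $\sigma_0$ does not depend on $x$, then $\nu_r=0$ for odd $n$. For even $n$, $\nu_r$ is then the integer winding number of $\sigma_r:S^{n-1}\to GL(W_r)$, and $\mathcal B$ is the corresponding combination of Bardeen anomalies. All estimates below are uniform on compact families of fields.

### C. The derivative expansion

**Lemma 1.** *Let $D$ be admissible and without zero modes. Then $D_\Lambda$ is invertible for large $\Lambda$. Suppose that $\Delta_\Lambda$ is bounded in $S(w)$, and that outside $\Lambda/2\le|p|\le4\Lambda$ its symbol and all its derivatives decrease faster than any power of $\Lambda+|p|$. Then*

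$$\operatorname{Tr}D_\Lambda^{-1}\Delta_\Lambda=\int_{\Lambda/2\le|p|\le4\Lambda}\frac{d^nx\,d^np}{(2\pi)^n}\operatorname{tr}\big[D_\Lambda^{-1}\star\Delta_\Lambda\big]_K+O(\Lambda^{n-\rho(K+1)}),\tag{9}$$

*where the inverse and the product are computed from (3), keeping at most $K$ momentum derivatives.*

*Proof.* Put $U_\Lambda=D_\Lambda w(P)^{-1}$. By (4), these operators have uniformly bounded left parametrices, with remainders bounded in $S(\langle p\rangle^{-\rho})$.

Suppose $\|\psi_j\|=1$ and $U_{\Lambda_j}\psi_j\to0$ with $\Lambda_j\to\infty$. By Rellich's theorem a subsequence of $\psi_j$ converges. Since $U_\Lambda\to Dw(P)^{-1}$ strongly, the limit gives a zero mode of $D$, which is excluded. Hence $U_\Lambda$ is uniformly bounded below. It is a finite rank perturbation of an invertible operator, so $U_\Lambda^{-1}$ exists and is uniformly bounded.

Let $\eta(p/\Lambda)$ be a smooth cutoff equal to 1 on $\Lambda/2\le|p|\le4\Lambda$ and supported in $\Lambda/4\le|p|\le8\Lambda$. Replacing $\Delta_\Lambda$ by $\Delta_\Lambda\eta$ changes the trace by $O(\Lambda^{-\infty})$.

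Let $Q$ be the expansion of $D_\Lambda^{-1}$ truncated at order $K$ and cut off at a fixed low momentum. Then $D_\Lambda Q=1-T$, with $T$ bounded in $S(\langle p\rangle^{-\rho(K+1)})$, and $D_\Lambda^{-1}=Q+D_\Lambda^{-1}T$. The second term contributes $\operatorname{Tr}U_\Lambda^{-1}(T\Delta_\Lambda\eta\,w^{-1})$. The operator in brackets has rank $O(\Lambda^n)$ and norm $O(\Lambda^{-\rho(K+1)})$, which gives the stated error.

The trace of $Q\Delta_\Lambda\eta$ is the sum of its symbol over the allowed momenta, averaged over $x$. Each $p$ derivative of this symbol gains $\Lambda^{-\rho}$. By Poisson summation the sum equals the integral up to $O(\Lambda^{-\infty})$. Expanding by (3) gives (9). ∎

## II. Anomalies

### A. Chiral anomaly

From (5), $\delta_v\Gamma_\Lambda=\operatorname{Tr}D_\Lambda^{-1}[v,D]\chi$. Since $v\chi$ has finite rank, we may subtract $\operatorname{Tr}D_\Lambda^{-1}[v\chi,D_\Lambda]=0$. Using $D_\Lambda=D-N(1-\chi)$, we find

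$$\delta_v\Gamma_\Lambda=\operatorname{Tr}D_\Lambda^{-1}\Delta,\qquad \Delta=v[D,\chi]+[v\chi,N(1-\chi)].\tag{10}$$

Now $[D,\chi]=(1-\chi)D\chi-\chi D(1-\chi)$, so every term of $\Delta$ contains both $\chi$ and $1-\chi$. Outside $\Lambda/2\le|p|\le4\Lambda$, a nonzero contribution therefore requires a momentum transfer of order $\Lambda+|p|$. The fields are smooth in $x$, so such contributions decrease rapidly, and Lemma 1 applies. The anomaly is thus given, to any accuracy, by a derivative expansion supported on the shell.

To analyse that expansion we keep $\hbar$ as a formal parameter. Operators are Laurent series in $\hbar$, multiplied with (3), and

$$\operatorname{Tr}a=(2\pi\hbar)^{-n}\int d^nx\,d^np\,\operatorname{tr}a .$$

Integration by parts shows that this trace is cyclic when one factor has compact support in $p$. We write $\mathcal A(v)$ for the formal series given by (10).

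Let $U(x,x+y)$ be the straight Wilson line of $A$. For a matrix function $s(x,p)$ define

$$s^A=\sum_\alpha\frac1{\alpha!}\,(-i\hbar\partial_p)^\alpha s\;\,\partial_y^\alpha U(x,x+y)\big|_{y=0}=s+O(\hbar).\tag{11}$$

The coefficients are local polynomials in $A$. The map $s\mapsto s^A$ is inverted by replacing $U$ with $U^{-1}$. Since $U(x,x')\to g(x)U(x,x')g(x')^{-1}$, the pointwise transformation $s\to gsg^{-1}$ induces $s^A\to g\star s^A\star g^{-1}$.

We set $D=s^A$ and use $(s,A)$ as independent fields. Their gauge transformations do not involve $\hbar$, so an invariant series is invariant term by term.

### B. Decomposition of the current

Let $\delta$ be the exterior derivative on the space of fields, and $\iota_v$ the contraction with $\delta_v$. All differentials anticommute and commutators are graded. An integral over phase space retains the part proportional to $\mathrm{vol}=dp_1dx^1\cdots dp_ndx^n$. Put $\kappa=(i/2\pi)^n$.

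In this subsection we assume that $s$ is invertible also inside the ball $|p|\le\Lambda$. This assumption is removed in Sec. II C. The current

$$J=\operatorname{Tr}\big(D_\Lambda^{-1}\,\delta D\,\chi\big)$$

is then defined as a formal series. It satisfies $\delta J=0$ by cyclicity, and $\iota_vJ=\mathcal A(v)$ by the computation leading to (10).

We compare $J$ with the classical Chern–Simons form between the connection $\delta+d+A$ and its transform by $s$. With pointwise products, this form is given by

$$B=s^{-1}(\delta s+ds+[A,s]),\qquad \mathcal F=F+\delta A,$$

$$\mathcal F_t=(1-t)\mathcal F+t\,s^{-1}\mathcal Fs-t(1-t)B^2,\qquad \mathrm{cs}=\int_0^1dt\,\operatorname{tr}Be^{\mathcal F_t}.\tag{12}$$

Let $\omega$ be the part of $\kappa\int\chi\,\mathrm{cs}$ of degree one in $\delta$. It is a gauge invariant one-form on the space of fields.

**Lemma 2.** *To all orders in $\hbar$,*

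$$J=\delta I+\omega+\theta,\tag{13}$$

*where $I$ is gauge invariant and each coefficient of $\theta$ is a shell one-form.*

*Proof.* Write $\simeq$ for equality modulo shell forms.

*Step 1: a covariant trace.* Define $\tau(a)=\operatorname{Tr}(a\chi^A)$, with $\chi^A$ given by (11). It is gauge invariant for covariant $a$. Off the shell $\chi^A$ equals 1 or 0, so $J\simeq\tau(D^{-1}\delta D)$.

The operator $\mathcal E=\hbar\partial_\hbar+p\cdot\partial_p$ commutes with $\hbar\partial_p$ and hence is a derivation of (3). It commutes with gauge transformations, and $\operatorname{Tr}\mathcal Ea=\hbar\partial_\hbar\operatorname{Tr}a$. For $a,b$ of form degree zero we have

$$\begin{aligned}
\tau([a,b])&=\operatorname{Tr}(a[b,\chi^A]), &\qquad \tau(\partial_pa)&=-\operatorname{Tr}(a\,\partial_p\chi^A),\\
\delta\tau(a)-\tau(\delta a)&=\operatorname{Tr}(a\,\delta\chi^A), &\qquad \hbar\partial_\hbar\tau(a)-\tau(\mathcal Ea)&=\operatorname{Tr}(a\,\mathcal E\chi^A).
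\end{aligned}\tag{14}$$

Every right-hand side is supported on the shell. The same rules hold for forms, with the usual signs.

*Step 2: nonzero powers of $\hbar$.* The identity

$$\mathcal E(D^{-1}\delta D)-\delta(D^{-1}\mathcal ED)=[D^{-1}\delta D,\,D^{-1}\mathcal ED]$$

and (14) give

$$\hbar\partial_\hbar\,\tau(D^{-1}\delta D)\simeq\delta\,\tau(D^{-1}\mathcal ED).\tag{15}$$

So for $k\ne0$ the coefficient of $\hbar^k$ in $J$ is, modulo shell forms, the variation of an invariant functional.

*Step 3: the coefficient of $\hbar^0$.* Put

$$\mathbf d=\delta+dp_\mu\frac{\partial}{\partial p_\mu},\qquad \Pi=dx^\mu\Big(\frac i\hbar p_\mu+A_\mu\Big),\qquad \varpi=\frac i\hbar\,dp_\mu dx^\mu .$$

Then $[\Pi,a]=d_xa+[A,a]$, $\Pi^2=F$ and $\mathbf d\Pi=\varpi+\delta A$. The form $\varpi$ is closed and central. For $(\lambda,t)\in[0,1]^2$ consider the connection

$$\mathbb A=\lambda\Pi+tB_\lambda,\qquad B_\lambda=D^{-1}(\mathbf dD+\lambda[\Pi,D]).$$

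At $t=1$ it is the transform of $\lambda\Pi$ by $D$. With $\Phi_\lambda=\lambda\,\delta A+\lambda^2F$, its curvature is therefore

$$\mathbb F=\mathbf d\mathbb A+\mathbb A^2=\lambda\varpi+(1-t)\Phi_\lambda+tD^{-1}\Phi_\lambda D-t(1-t)B_\lambda^2.\tag{16}$$

Let $Y=\partial_\lambda\mathbb A$ and $\mathbb D=\mathbf d+[\mathbb A,\cdot\,]$. Then $\mathbb D\mathbb F=0$, $\partial_\lambda\mathbb F=\mathbb DY$, $\partial_t\mathbb F=\mathbb DB_\lambda$ and $\partial_\lambda B_\lambda=\partial_tY$. Differentiating the exponentials, we obtain, modulo commutators,

$$\partial_\lambda(B_\lambda e^{\mathbb F})-\partial_t(Ye^{\mathbb F})=\mathbf d\int_0^1du\;Ye^{u\mathbb F}B_\lambda e^{(1-u)\mathbb F}.\tag{17}$$

Multiply by $e^{-\varpi}$ and integrate over the square. The right side becomes $\mathbf d\xi$, where

$$\xi=e^{-\varpi}\int_{[0,1]^3}d\lambda\,dt\,du\;Ye^{u\mathbb F}B_\lambda e^{(1-u)\mathbb F}$$

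is gauge covariant. Now apply $\langle a\rangle=\kappa\int\operatorname{tr}(a\chi^A)$ and keep degree one in $\delta$. By (14), commutators and $p$ derivatives give shell forms, so the right side is $\simeq\delta\langle\xi\rangle$. The left side is a sum over the four edges of the square.

- On $t=0$ the integrand is $\Pi\,e^{(\lambda-1)\varpi+\Phi_\lambda}$, and on $t=1$ it is the conjugate of this by $D$. Every monomial contains more $dx$'s than $dp$'s, so these edges do not contribute.
- On $\lambda=0$ the only source of $dx$ is $e^{-\varpi}$. The term proportional to $\mathrm{vol}$ is $\frac{(-\varpi)^n}{n!}D^{-1}\delta D$. Since $(-\varpi)^n/n!=(-i/\hbar)^n\mathrm{vol}$, this edge gives $-\tau(D^{-1}\delta D)$.
- On $\lambda=1$ the forms $B_1$ and $\mathbb F-\varpi$ contain no negative powers of $\hbar$. At $\hbar=0$ they reduce to $B$ and $\mathcal F_t$. This edge gives $\omega+O(\hbar)$.

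Denoting the coefficient of $\hbar^k$ by a subscript, we conclude that $J_0\simeq\omega-\delta\langle\xi\rangle_0$. Together with (15), this proves (13) with

$$I=\sum_{k\neq0}\frac{\hbar^k}k\,\tau(D^{-1}\mathcal ED)_k-\langle\xi\rangle_0 .$$

The form $\theta$ is the sum of $J-\tau(D^{-1}\delta D)$ and of the terms (14) discarded above, those from (15) being divided by $k$. It is given by a universal expression in the fields on the shell. ∎

### C. Counterterms and minimal form of the anomaly

We first compute $\delta\omega$ and $\iota_v\omega$. Let $\mathrm{cs}(v)$ be (12) with $\mathcal F$ replaced by the equivariant curvature $\mathcal F-v$, and let $\mathrm{cs}^{(1)}(v)$ be its part linear in $v$. The two equivariant curvatures being compared are conjugate by $s$, so their Chern characters agree. The equivariant transgression formula [25] then reads $(\delta+d-\iota_v)\,\mathrm{cs}(v)=0$. Taking orders zero and one in $v$ and integrating by parts gives

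$$\delta\omega=\Omega_\chi\equiv\kappa\int d\chi\wedge\mathrm{cs},\qquad \iota_v\omega=m_\chi(v)\equiv-\kappa\int d\chi\wedge\mathrm{cs}^{(1)}(v),\tag{18}$$

in degrees two and zero in $\delta$ respectively. Both expressions are supported on the shell. Apply $\delta$ and $\iota_v$ to (13), and use the invariance of $I$ and $\omega$:

$$\delta\theta=-\Omega_\chi,\qquad \mathcal A(v)=\iota_v\theta+m_\chi(v),\qquad \iota_v\Omega_\chi=-\delta m_\chi(v).\tag{19}$$

**These identities hold even if $s$ is singular inside the ball.** To see this, add a second copy of $V$ on which $G$ acts trivially. Near the shell, replace $s$ by $s\oplus\sigma_0^{-1}$ and $\sigma_0$ by $\sigma_0\oplus\sigma_0^{-1}$. By (4), the first of these maps is homotopic to the second through invertible matrices. The second is homotopic to the identity: with $O_\phi$ the rotation by $\phi\in[0,\pi/2]$ between the two copies, use $(\sigma_0\oplus1)O_\phi(1\oplus\sigma_0^{-1})O_\phi^{-1}$.

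Hence $s\oplus\sigma_0^{-1}$ extends invertibly over the ball, and (19) holds for the doubled system. Every term of (19) is supported on the shell and contains $v$ or a variation of the original fields. These vanish in the second block, which therefore contributes nothing. This proves the claim.

We now integrate $\theta$ along the path $(\sigma_0,0)\to(\sigma_0,A)\to(s,A)$. We use the elementary formula for the variation of a line integral of a one-form $\alpha$ along a path $\varphi_t$:

$$\partial_\epsilon\int_0^1\alpha(\partial_t\varphi)\,dt=\big[\alpha(\partial_\epsilon\varphi)\big]_0^1+\int_0^1\delta\alpha(\partial_\epsilon\varphi,\partial_t\varphi)\,dt.\tag{20}$$

*The segment at fixed $A$.* Put $s_t=\sigma_0+t(s-\sigma_0)$, and let $C_2$ be the integral of $\theta$ along it. All inverses that occur exist by (4). Since $\sigma_0$ commutes with $G$, we have $\delta_vs_t=[v,s_t]$. By (19), $\iota_v\delta\theta=\delta m_\chi(v)$, and (20) gives

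$$\delta_vC_2=\big[\iota_v\theta+m_\chi(v)\big]_{t=0}^{t=1}=\mathcal A(v)\big|_{s}-\mathcal A(v)\big|_{s=\sigma_0}.\tag{21}$$

*The segment $s=\sigma_0$.* Here $\sigma_0$ is invertible for all $|p|\ge R$, so we may add to $\theta$ a Chern–Simons term:

$$\theta'=\theta+\kappa\int(\chi_\Lambda-\chi_R)\,\mathrm{cs}.$$

By the computation in (18), $\theta'$ satisfies (19) on this slice, with $\chi_R$ in place of $\chi$ in $\Omega$ and $m$. Let $C_1$ be the integral of $\theta'$ along $tA$. The variation of this path is $-t\,d_Av$, so (20) gives

$$\mathcal A(v)\big|_{s=\sigma_0}-\delta_vC_1=m_{\chi_R}(v)-\int_0^1t\,dt\;\Omega_{\chi_R}\big|_{tA}(d_Av,A).\tag{22}$$

On this slice $B=b\equiv\sigma_0^{-1}d\sigma_0$, which commutes with $\mathcal F$ and $v$. Therefore

$$\mathrm{cs}(v)=\operatorname{tr}\big[c(b)e^{\mathcal F-v}\big],\qquad c(b)=\int_0^1dt\,b\,e^{-t(1-t)b^2}=\sum_{l\ge1}(-1)^{l-1}\frac{(l-1)!}{(2l-1)!}\,b^{2l-1}.$$

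In (18), a form of degree $2j$ on $X$ built from the gauge field pairs with the term $l=n-j$. Write $\kappa=(i/2\pi)^l(i/2\pi)^j$ and $\mathrm{vol}=(-1)^{n(n-1)/2}d^np\,d^nx$. The momentum integral then produces exactly (6), and

$$m_{\chi_R}(v)=\sum_{r,j}\Big(\frac i{2\pi}\Big)^j\int_X\nu_r\wedge\frac{\operatorname{tr}_rvF^j}{j!},$$

$$\Omega_{\chi_R}(a_1,a_2)=-\sum_{r,\,j\ge1}\Big(\frac i{2\pi}\Big)^j\int_X\nu_r\wedge\frac{\operatorname{str}_r(a_1,a_2,F^{j-1})}{(j-1)!}.$$

By (7), the right side of (22) is $\mathcal B$. With $C=C_1+C_2$, equations (21) and (22) yield the identity of formal series

$$\mathcal A(v)=\delta_vC+\mathcal B(v,A).\tag{23}$$

*Truncation.* Express $s$ through $\sigma$ by inverting (11), keep the terms of $C$ up to $\hbar^K$ with $K\geq0$, and set $\hbar=1$. This defines $C_\Lambda$. It is a shell functional plus the integral of the added Chern–Simons term, which is a local polynomial in $A$.

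The construction is invariant under a common rescaling of $p$ and $\hbar$, apart from the factor $\hbar^{-n}$ and the measure in the trace. Hence each term of the coefficient of $\hbar^k$ contains at least $n+k$ momentum derivatives. The number of explicit factors of $p$ is bounded by a constant $c_0$ independent of $k$: one comes from $\mathcal E$, and finitely many from the single coefficient used in Step 3. The weights $w$ cancel between symbols and inverses. By (2) and (4), the shell terms of order $\hbar^k$ are therefore $O(\Lambda^{n+c_0-\rho(n+k)})$.

The exact variation $\delta_v\sigma$ has the formal one as its asymptotic expansion. So $\delta_vC_\Lambda$ differs from the truncation of $\delta_vC$ by $O(\Lambda^{n+c_0-\rho(n+K+1)})$. By Lemma 1, the same bound holds for the difference between $\delta_v\Gamma_\Lambda$ and the truncation of $\mathcal A(v)$. Choosing $K$ large and using (23) proves Theorem 1. ∎

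### D. Renormalized action and trace anomaly

The divergences of $\Gamma_\Lambda-C_\Lambda$ need not be powers of $\Lambda$ or of $\log\Lambda$. They can nevertheless be subtracted without changing the anomaly.

Let $\mathcal K(x,x')$ be the kernel on $\mathbb R^n$ with symbol $\sigma$, and let $\phi$ be a smooth function of compact support equal to 1 near the origin. Define the exact covariant symbol

$$s(x,p)=\int d^ny\;\mathcal K(x,x+y)\,U(x,x+y)^{-1}\phi(y)\,e^{ipy}.\tag{24}$$

It transforms exactly as $s\to gsg^{-1}$. It belongs to $S(w)$, and its asymptotic expansion is the inverse of (11).

**Theorem 2.** *Choose $\ell\ge1$ in Theorem 1. There is an exactly gauge invariant shell functional $\mathcal L_\Lambda(s,A)$ such that, for any sufficiently large scale $\mu$, the limit*

$$\Gamma=\lim_{\Lambda\to\infty}\Big(\Gamma_\Lambda-C_\Lambda-\int_\mu^\Lambda\frac{d\lambda}\lambda\,\mathcal L_\lambda\Big)\tag{25}$$

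*exists. It satisfies $\delta_v\Gamma=\mathcal B(v,A)$ and $\mu\,\partial_\mu\Gamma=\mathcal L_\mu$.*

*Proof.* Let a dot denote $\Lambda\partial_\Lambda$, and consider the formal series $\operatorname{Tr}(D_\Lambda^{-1}N\dot\chi)-\dot C$. It is supported on the shell.

The form $\operatorname{Tr}D_\Lambda^{-1}\delta D_\Lambda$ remains closed when $\Lambda$ is counted among the variables. Hence $\delta_v\operatorname{Tr}(D_\Lambda^{-1}N\dot\chi)=\dot{\mathcal A}(v)$. This is again an identity on the shell, so the doubling argument extends it to all admissible symbols. By (23), the gauge variation of our series is $\dot{\mathcal B}=0$.

In the variables $(s,A)$ each coefficient of the series is then separately invariant. Let $\mathcal L_\Lambda$ be a truncation of high order, evaluated on (24). It is exactly invariant. Lemma 1 and the bounds above give

$$\dot\Gamma_\Lambda-\dot C_\Lambda=\mathcal L_\Lambda+O(\Lambda^{-1}),$$

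provided the order $K$ in $C_\Lambda$ is large enough, as we may assume. So (25) converges. By Theorem 1, its gauge variation converges to $\mathcal B$, uniformly along compact pieces of gauge orbits. This allows the limit and the variation to be interchanged. ∎

In particular, the scale dependence of the renormalized action is local and chirally invariant in every dimension.

## III. Applications and extensions

**Perturbations of the Dirac operator.** Let $n$ be even, $G=U(N_f)\times U(N_f)$, and $\sigma_0=\gamma_1\gamma_\mu p_\mu$ at large momenta, with Hermitian gamma matrices. The two chiralities have opposite unit winding numbers. Condition (4) holds for every $N\in S(\langle p\rangle)$ with

$$\limsup_{|p|\to\infty}\ \sup_x\ \|N(x,p)\|/|p|<1.\tag{26}$$

Every such operator therefore has the standard anomaly. Bardeen's polynomial counterterm [6] moves it entirely to the axial current. This covers arbitrary local couplings of order zero, logarithmically running masses, and bilocal terms of order one.

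The constant in (26) cannot be raised. For $h>1$, the symbol $\gamma_1\gamma_\mu p_\mu+h\langle p\rangle$ commutes with $G$ and has positive definite Hermitian part. Taken as the kinetic symbol, it has all $\nu_r=0$. By Theorem 1, its anomaly is removed entirely by counterterms.

**The $\zeta$-function action.** Suppose $\mathbf D=\gamma_\mu P_\mu+Y+M$, with $M$ a classical pseudodifferential operator of order at most zero, and $n$ even. The $\zeta$-function anomaly then reduces to $\mathcal B$ by a counterterm that is polynomial in finitely many homogeneous components of the symbol. This contains the result of [4,5].

To prove it, note that shell functionals now have expansions in integer powers of $\Lambda$ whose coefficients are such local polynomials. Write

$$\delta\Gamma_\Lambda=\operatorname{Tr}(D^{-1}\delta D\,\chi)+\operatorname{Tr}\big(D_\Lambda^{-1}N(1-\chi)D^{-1}\delta D\,\chi\big).$$

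The second term is a shell form up to negligible errors, by Lemma 1. Let $\alpha$ be the constant term of $\delta\Gamma_\Lambda$ at large $\Lambda$. It is a closed one-form. By Theorem 1, $\iota_v\alpha=\mathcal B+\delta_vC^{(0)}$, where $C^{(0)}$ is the constant term of $C_\Lambda$.

On the other hand, $\delta\log\det_\zeta\mathbf D$ is the finite part at $z=0$ of $\operatorname{Tr}(T\mathbf D^{-z})$, with $T=D^{-1}\delta D$. By [26], this equals the cutoff integral of the symbol of $T$ minus the integrated residue density of $T\log\mathbf D$. The cutoff integral differs from the constant term of $\operatorname{Tr}(T\chi)$ by a multiple of the residue of $T$. Hence $\delta\log\det_\zeta\mathbf D-\alpha$ is a closed, local, polynomial one-form. Integrating it along a straight line gives the remaining counterterm.

**Other kinetic terms.** A positive wave function factor $Z(p)$ obeying the bounds on $w$, such as a power of $\log p^2$ or an anomalous power of $|p|$, is absorbed into $w$ and $\sigma_0$. It does not change the $\nu_r$.

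With Pauli matrices $\tau_a$, the multi-Weyl symbol

$$\sigma_0=p_4+i\big[\tau_1\operatorname{Re}(p_1+ip_2)^k+\tau_2\operatorname{Im}(p_1+ip_2)^k+\tau_3p_3\big]$$

satisfies our assumptions with $\rho=1/k$ and $w=(1+\|\sigma_0\|^2)^{1/2}$. Its full non-Abelian anomaly is $k$ times that of a Weyl fermion, in the presence of any admissible nonlocal interaction.

If $\sigma_0$ depends on $x$, the components of $\nu_r$ of positive degree multiply the Bardeen forms of lower dimension. These terms can occur in odd dimensions as well.

**Minimality.** The counterterms allowed here cannot hide a genuine anomaly. Let $n$ be even and $\sigma_0$ independent of $x$. At $s=\sigma_0$, any shell functional reduces to a local polynomial in $A$. Such a polynomial cannot cancel $\mathcal B$ unless the invariant tensor $\sum_r\nu_r\operatorname{str}_r$ of rank $n/2+1$ vanishes [27]. Coefficients depending on $\Lambda$ do not help, because polynomials of bounded order form a finite dimensional space. The vanishing of this tensor is therefore necessary and sufficient for anomaly cancellation in the whole admissible class.

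**Finite temperature and scope.** The densities of $C_\Lambda$ and $\mathcal B$ do not depend on the periods of the torus or on the boundary conditions. Taking one antiperiodic direction of length $1/T$ gives the same results at any temperature $T$.

The theorems concern one fermion loop, flat space, smooth external fields and infinitesimal transformations. They require $\rho>0$ and polynomial growth, so they do not cover finite displacements of the leading terms or exponentially growing form factors.
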